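\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{Curvature and the sharp rate of entropy decay\\ for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the rate of entropy decay for kinetic Fokker-Planck equations on a closed Riemannian manifold depends on the curvature. Let $\gamma$ be the friction, $\delta$ the diameter and $-k$ a lower bound for the sectional curvature. Under a lower Ricci bound, the entropy relaxes in a time of order at most $\gamma\delta^2+\gamma^{-1}\log(2+k\delta^2)$. This is optimal in every dimension $n\geq4$, for all values of the parameters. Thus, in contrast with the heat equation and with the kinetic $L^2$ theory, the Ricci curvature does not control the rate, but it fails to do so by exactly one logarithm. A lower bound on the volume does not restore a uniform rate. When the sectional curvature is non-negative, the relaxation time of the classical equation is found up to a universal factor, in any dimension. The upper bound holds for a class of velocity fields, energies and diffusion matrices which includes the relativistic Fokker-Planck equation at every temperature.
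\end{abstract}

\section{Introduction}
A particle in a heat bath forgets its initial state at a speed which depends on the geometry of the space where it moves. For the simplest model, the heat equation on a closed manifold $M$, this dependence is well understood. If $\Ric\geq\rho>0$, the theorem of Bakry and Emery~\cite{BE} shows that the entropy decays like $e^{-2\rho t}$. More generally, the dimension, the diameter and a lower Ricci bound control the rate, and the rest of the curvature tensor plays no role.

For a particle with inertia, the heat equation is replaced by the kinetic Fokker-Planck equation
\begin{equation}\label{classical}
\partial_th+p\cdot\nabla_xh=\gamma(\Delta_ph-p\cdot\nabla_ph)\:,\qquad x\in M\:,\ p\in T_xM\:.
\end{equation}
Here $h$ is the density with respect to the equilibrium $\mu$, $p\cdot\nabla_x$ generates the geodesic flow and $\gamma>0$ is the friction. The rate of convergence is measured by the \emph{relaxation time} $t_*$, the time needed to divide the entropy $\int h\log h\,d\mu$ of every solution by $e$. The question addressed in this paper is which geometric quantities control $t_*$.

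In flat space, exponential convergence goes back to H\'erau and Nier~\cite{HN} and Villani~\cite{hypo}. Calogero~\cite{Cal} looked for a kinetic version of the Bakry-Emery criterion. He considered, on the torus, equations with a general velocity field, energy and diffusion matrix, and proved entropy decay under curvature conditions in the momentum variable. These cover the relativistic equation at low temperature. Curved position spaces arise in relativity~\cite{Deb} and in the theory of the hypoelliptic Laplacian~\cite{Bis}. Recently Villani~\cite{curved} proved that solutions of~\eqref{classical} on any closed manifold converge exponentially fast in entropy, with a rate depending on $M$, if the datum has enough moments.

In $L^2$ there is a complete analogue of the Bakry-Emery theory. Extending~\cite{CLW}, Eberle and L\"orler~\cite{EL} obtained rates of optimal order from a spectral gap and a lower Ricci bound. In entropy, rates of optimal order were first obtained by Lu~\cite{Lu}, for convex potentials on $\R^n$; see~\cite{LiLu,Mon} for extensions. We know of no earlier estimate of $t_*$ in terms of lower curvature bounds.

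One might expect that the Ricci curvature suffices for the entropy too. It does not, and we find the exact correction. If $M$ has dimension $n$, diameter $\delta$, $\Ric\geq0$ and sectional curvature $\sec\geq-k$, then
\begin{equation}\label{law}
c_n\Big(\gamma\delta^2+\frac1\gamma\Big)\leq t_*\leq C_n\Big(\gamma\delta^2+\frac{\log(2+k\delta^2)}{\gamma}\Big)\:.
\end{equation}
For $n\geq4$ the upper bound is attained, up to a constant, for all $\gamma,\delta,k$. The reason is that positive Ricci curvature allows a nested family of traps for the geodesic flow, one at each dyadic scale between $k^{-1/2}$ and $\delta$. The noise needs a time $1/\gamma$ to take the particle out of each of them. The upper bound says that nothing worse can happen. We prove it for the isotropic equations of the type considered in~\cite{Cal}, with $M$ in place of the torus.

The proof treats small and large scales by different methods. Below the scale $k^{-1/2}$ we use the idea of Lu~\cite{Lu}, which is to differentiate twice in time a Wasserstein distance of the spatial density. We replace the distance to equilibrium by one step of the scheme of Jordan, Kinderlehrer and Otto~\cite{JKO}, with a step size adapted to the height of the density. Mass then moves only by $O(k^{-1/2})$, and the estimate obtained is uniform in $k$. Above that scale we use the $L^2$ method of~\cite{DMS}, with the shifted resolvent of~\cite{FLL}, inside an iteration of Nash type. This step uses only the Ricci curvature. A decomposition of the initial datum into level sets joins the two estimates.

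The results are stated in Section~\ref{mainresult} and applied to the relativistic equation in Section~\ref{appl}. The bounds are proved in Section~\ref{proof}, and the examples are constructed in Section~\ref{examples}.

\section{Set-up}\label{setup}
Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\geq2$, with distance $d$, diameter $\delta$ and normalized volume $\m$. On $\R^n$ we are given a smooth energy $E$, a smooth positive definite diffusion matrix $D$ and a smooth velocity field $v$. They are isotropic:
\[
E(Op)=E(p)\:,\quad D(Op)=OD(p)O^T\:,\quad v(Op)=Ov(p)\:,\qquad O\in O(n)\:.
\]
We require that $d\nu=e^{-E}dp$ be a probability measure, that the metric $D^{-1}$ be complete, and that the Jacobian matrix $\nabla v$ be everywhere invertible. Set
\[
Lf=e^{E}\,\mathrm{div}_p(e^{-E}D\nabla_pf)\:,\qquad \Gamma(f)=D\nabla_pf\cdot\nabla_pf\:.
\]
By isotropy these objects are defined on each tangent space of $M$. Let $d\mu=d\nu\,d\m$ on $TM$ and let $T$ be the horizontal lift of $v(p)$. This field is the generator of the geodesic flow times a function of $|p|$, so it preserves $\mu$ and $|p|$. We study the equation
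\begin{equation}\label{maineq}
\partial_th+Th=\gamma Lh\:.
\end{equation}
The \emph{classical equation}~\eqref{classical} is the case $v=p$, $D=\Id$, $\nu$ the standard Gaussian.

Let $\Phi(y)=y\log y-y+1$. For $h\geq0$, not necessarily of unit mass, define
\[
\D[h]=\int\Phi(h)\,d\mu\:,\qquad \I[h]=\int\frac{\Gamma(h)}{h}\,d\mu\:,\qquad q(x)=\int h(x,p)\,d\nu\:.
\]
The entropy splits as $\D=\D_x+\D_p$, where
\[
\D_x=\int\Phi(q)\,d\m\:,\qquad \D_p=\int q\,\mathsf{e}\,d\m\:,\qquad \mathsf{e}(x)=\int\frac hq\log\frac hq\,d\nu\:.
\]
The following standard facts are recalled in the Appendix. Norms refer to $\mu$ or to $\m$.

\begin{Lemma}\label{cauchy}
The diffusion $(X_t,p_t)$ with generator $T+\gamma L$ does not explode. Let $P_t$ be its semigroup. The adjoint $S_t$ of $P_t$ in $L^2(\mu)$ is a Markov semigroup, strongly continuous and contractive on $L^1(\mu)$, whose generator is $\gamma L-T$ on $C_c^\infty(TM)$. If $h_0$ is bounded, then $h_t=S_th_0$ is a smooth solution of~\eqref{maineq} for $t>0$, and
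\[
\|h_t\|_2^2+2\gamma\int_0^t\!\!\int\Gamma(h_s)\,d\mu\,ds\leq\|h_0\|_2^2\:.
\]
If moreover $\inf h_0>0$, then $\D[h_t]+\gamma\int_0^t\I[h_s]\,ds\leq\D[h_0]$.
\end{Lemma}

The relaxation time is
\[
t_*=\inf\big\{t>0:\ \D[S_th]\leq e^{-1}\D[h]\ \text{ for all probability densities }h\big\}\:.
\]
By truncation and lower semicontinuity, it is enough to test densities which are bounded and bounded away from zero. The semigroup property gives
\begin{equation}\label{decay}
\D[h_t]\leq e^{1-t/t_*}\,\D[h_0]
\end{equation}
for every probability density $h_0$ of finite entropy.

\section{Main result}\label{mainresult}
We make two assumptions on $v,E,D$. Neither involves $M$.

\begin{assumption}\label{lsi}
There exists $\alpha>0$ such that $\int f\log f\,d\nu\leq\frac1{2\alpha}\int\Gamma(f)/f\,d\nu$ for all smooth positive $f$ with $\int f\,d\nu=1$.
\end{assumption}

\begin{assumption}\label{vel}
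There exists $\beta>0$ such that $\Gamma(\xi\cdot v)\leq\beta|\xi|^2$ for all $\xi\in\R^n$. Moreover $Lv\in L^1(\nu)$, and the image of $\nu$ under $v$ has a bounded Lebesgue density.
\end{assumption}

The classical equation satisfies both, with $\alpha=\beta=1$.

\begin{Theorem}\label{maintheo}
Let Assumptions~\ref{lsi} and~\ref{vel} hold, and suppose that
\[
\Ric\geq-K\delta^{-2}\:,\qquad\sec\geq-k\:,
\]
for some $K,k\geq0$. There exist $c,C>0$, depending only on $n$, $K$ and $(v,E,D)$, such that for all $\gamma>0$
\[
c\Big(\gamma\delta^2+\frac1\gamma\Big)\leq t_*\leq C\Big(\gamma\delta^2+\frac{\log(2+k\delta^2)}{\gamma}\Big)\:.
\]
\end{Theorem}

The next result shows that the logarithm is necessary.

\begin{Theorem}\label{sharp}
Consider the classical equation.
\begin{itemize}
\item[(i)] For all $n\geq4$, $\delta>0$ and $k\geq0$ there exists a closed $n$-manifold of diameter $\delta$, with $\Ric\geq0$ and $\sec\geq-k$, such that for all $\gamma>0$
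\[
t_*\geq c_n\Big(\gamma\delta^2+\frac{\log(2+k\delta^2)}{\gamma}\Big)\:.
\]
For $n=4$ one can also require $\Ric\geq c\,\delta^{-2}$, with $c>0$ universal.
\item[(ii)] There exist a closed manifold and $c>0$ with the following property. For every large $k$ the manifold carries a metric with $\Ric\geq1$, volume at least $c$ and $\sec\geq-k$, such that $t_*\geq c\,\gamma^{-1}\log\log k$ for all $\gamma>0$.
\end{itemize}
\end{Theorem}

When $k=0$ the dependence on the dimension can be removed. Let $\alpha_M$ be the logarithmic Sobolev constant of $M$, that is, the largest number such that $\int\Phi(q)\,d\m\leq\frac1{2\alpha_M}\int|\nabla q|^2/q\,d\m$ for all probability densities $q$.

\begin{Theorem}\label{nonneg}
If $\sec\geq0$, then for the classical equation
\[
\frac1{25}\Big(\frac\gamma{\alpha_M}+\frac1\gamma\Big)\leq t_*\leq25\Big(\frac\gamma{\alpha_M}+\frac1\gamma\Big)\:.
\]
\end{Theorem}

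\begin{Remark}
With the best choice of friction, Theorem~\ref{nonneg} gives $t_*\asymp\alpha_M^{-1/2}$, the square root of the relaxation time of the heat flow. This applies uniformly to spheres, Grassmannians, compact Lie groups and all their products. Under $\Ric\geq0$ and for $n\geq4$, the worst case at the best friction is of order $\delta\sqrt{\log(2+k\delta^2)}$. The $L^2$ relaxation time, on the other hand, is at most $C(\gamma\delta^2+\gamma^{-1})$ whatever $k$; see~\cite{EL} or Lemma~\ref{ltwo}.
\end{Remark}

\begin{Remark}
In dimension two the Ricci and sectional curvatures coincide, so there is no logarithm. We do not know whether it is needed in dimension three, nor whether $\log\log k$ is the true order under a lower volume bound.
\end{Remark}

\section{Application to the relativistic Fokker-Planck equation}\label{appl}
Let $n=3$, $\langle p\rangle=\sqrt{1+|p|^2}$ and
\[
v=\frac p{\langle p\rangle}\:,\qquad D=\frac{\Id+p\otimes p}{\langle p\rangle}\:,\qquad E=\theta\langle p\rangle+\mathrm{const}\:,
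\]
where $\theta>0$ is the inverse temperature. Then~\eqref{maineq} describes relativistic diffusion on the spacetime $\R\times M$. For the torus, entropy decay was proved in~\cite{Cal} for large $\theta$, and it was asked there whether this restriction is needed. For convergence in $L^2$ see~\cite{AC}, in the spatially homogeneous case, and~\cite{AT}, with a confining potential.

\begin{Corollary}
Theorem~\ref{maintheo} applies to the relativistic equation for every $\theta>0$ and every closed three-manifold.
\end{Corollary}
\begin{proof}
The distance from the origin in the metric $D^{-1}$ is $\varrho=\int_0^{|p|}(1+s^2)^{-1/4}ds$. Hence the metric is complete and $\varrho^2\leq4\langle p\rangle$. The matrix $\nabla v$ is invertible, and $\nabla v\,D\,\nabla v^T$ has eigenvalues $\langle p\rangle^{-3}$ and $\langle p\rangle^{-5}$. The function $Lv$ has at most polynomial growth, and the density of $v$ is proportional to $\langle p\rangle^5e^{-\theta\langle p\rangle}$. Thus Assumption~\ref{vel} holds.

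For Assumption~\ref{lsi} we use the criterion of~\cite{CGW}. It says that a logarithmic Sobolev inequality holds if the Bakry-Emery tensor of $L$ is bounded below and $LV\leq(C-c\varrho^2)V$ for some $c>0$ and some smooth $V\geq1$. The tensor is computed in~\cite[Sec.~4]{Cal} and is bounded below for every $\theta$. Since $D\nabla\langle p\rangle=p$, the function $V=e^{\theta\langle p\rangle/2}$ satisfies
\[
\frac{LV}{V}=\frac{3\theta}2-\frac{\theta^2|p|^2}{4\langle p\rangle}\leq\frac{3\theta}2+\frac{\theta^2}4-\frac{\theta^2}{16}\varrho^2\:.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{proof}
In this section $c,C$ denote positive constants which depend only on $n$, $K$ and $(v,E,D)$. By isotropy $\int v\,d\nu=0$, and after rescaling $v$, $t$ and $\gamma$ we may assume that
\[
\int v\otimes v\,d\nu=\Id\:.
\]
By Herbst's argument~\cite[Sec.~5.4]{BGL}, the assumptions give
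\begin{equation}\label{herbst}
\int e^{\xi\cdot v}d\nu\leq e^{\beta|\xi|^2/2\alpha}\:,\qquad\int e^{c|v|^2}d\nu<\infty\:.
\end{equation}
For a smooth function $u$ on $M$ we have
\begin{equation}\label{moments}
(T+\gamma L)u=\langle\nabla u,v\rangle\:,\qquad(T+\gamma L)\langle\nabla u,v\rangle=\nabla^2u(v,v)+\gamma\langle\nabla u,Lv\rangle\:.
\end{equation}
These expressions are $\mu$-integrable and $\Gamma(\langle\nabla u,v\rangle)$ is bounded. By It\^o's formula, they give the first two time derivatives of $\int u\,h_t\,d\mu$ for every bounded solution. Finally, integration by parts in $p$ gives, for smooth bounded $f$,
\begin{equation}\label{ibp}
\Big|\int f\,Lv\,d\nu\Big|\leq\sqrt\beta\int\sqrt{\Gamma(f)}\,d\nu\:.
\end{equation}

\subsection{Two static estimates}
\begin{Lemma}\label{fibre}
Let $f$ be a bounded probability density with respect to $\nu$ and $\mathsf e=\int f\log f\,d\nu$. Let $w$ and $\Sigma$ be the mean and the covariance of $v$ under $f\nu$. Then $|w|^2\leq2\beta\mathsf e/\alpha$ and $\int|v|^2f\,d\nu\leq C(1+\mathsf e)$. Moreover, for every positive definite matrix $A$,
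\begin{equation}\label{matrix}
\int|v|^2f\,d\nu-\tr(A\Sigma)\leq C\mathsf e-\log\det A\:.
\end{equation}
For the classical equation, \eqref{matrix} holds with $C=2$.
\end{Lemma}
\begin{proof}
The first two bounds follow from~\eqref{herbst} and the entropy inequality
\begin{equation}\label{DV}
\int Zf\,d\nu\leq\mathsf e+\log\int e^Zd\nu\:.
\end{equation}
Since $\tr(A\Sigma)\geq n+\log\det A+\log\det\Sigma$, it remains to show that
\[
\Xi:=|w|^2+\tr\,\Sigma-n-\log\det\Sigma\leq C\mathsf e\:.
\]
The differential entropy of $v$ under $f\nu$ is at most $\frac12\log\det(2\pi e\Sigma)$. In the classical case this says exactly that $\Xi\leq2\mathsf e$. In general the differential entropy is at least $-\mathsf e-C$, because $v$ has a bounded density under $\nu$. Thus $\Xi\leq C(1+\mathsf e)$, which suffices if $\mathsf e\geq c$. For small $\mathsf e$, apply~\eqref{DV} to $Z=\pm\sqrt{\mathsf e}\,(v_iv_j-\delta_{ij})$. By~\eqref{herbst} we get $\Sigma=\Id+O(\sqrt{\mathsf e})$, whence $\Xi=O(\mathsf e)$.
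\end{proof}

We now construct the functional which will be differentiated in time. Fix $\tau>0$ and $0<a<b$, and set
\[
R=\sqrt{2\tau\log(b/a)}\:.
\]
For $\psi\in C(M)$ and $a\leq q\leq b$, let
\[
Q\psi(x)=\min_y\big\{\tfrac12d(x,y)^2+\psi(y)\big\}\:,\qquad J_q(\psi)=\int Q\psi\;q\,d\m-\tau\int(e^{\psi/\tau}-1)\,d\m\:.
\]
The function $\varphi=Q\psi$ is Lipschitz and semiconcave, with constants independent of $\psi$. Where $\varphi$ is differentiable, the minimum is attained only at $Y(x)=\exp_x(-\nabla\varphi(x))$. At such a point, $\frac12d(\cdot,Y(x))^2$ is differentiable with gradient $\nabla\varphi(x)$; see~\cite{McC}. Maximizing $J_q$ is the dual form of one step of the scheme of~\cite{JKO}.

\begin{Lemma}\label{jko}
The functional $J_q$ has a unique maximizer $\psi$. Set $\varphi=Q\psi$, $\sigma=e^{\psi/\tau}$ and
\[
F=J_q(\psi)\:,\qquad\W^2=\int|\nabla\varphi|^2q\,d\m\:,\qquad\G=\int\Phi(q)\,d\m-\int\Phi(\sigma)\,d\m\:.
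\]
\begin{itemize}
\item[(i)] $a\leq\sigma\leq b$, the function $\psi$ is $R$-Lipschitz, and $|\nabla\varphi(x)|=d(x,Y(x))\leq R$.
\item[(ii)] $Y$ maps $q\m$ to $\sigma\m$, and $F=\frac12\W^2+\tau\int\Phi(\sigma)\,d\m$.
\item[(iii)] $\int|\nabla\psi|^2\sigma\,d\m\leq\W^2\leq2\tau\G$.
\item[(iv)] If $q_i\to q$ in $L^1$ and $a\leq q_i\leq b$, then $\psi_i\to\psi$ and $\varphi_i\to\varphi$ uniformly, and $\nabla\varphi_i\to\nabla\varphi$ almost everywhere.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $a'=\tau\log a$ and $b'=\tau\log b$. Since $Q(\psi\wedge b')=Q\psi\wedge b'$ and $Q\psi\leq\psi$, replacing $\psi$ by $\psi\wedge b'$ lowers the first term of $J_q$ by at most $b\int(\psi-b')_+$. It raises the second term by at least that much. Similarly $Q(\psi\vee a')\geq Q\psi\vee a'$, so replacing $\psi$ by $\psi\vee a'$ raises the first term by at least $a\int(a'-\psi)_+$ and lowers the second by at most that much. We may thus assume $a'\leq\psi\leq b'$.

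Next replace $\psi$ by $\tilde\psi(y)=\max_x\{Q\psi(x)-\frac12d(x,y)^2\}$. This function lies between $Q\psi$ and $\psi$, and $Q\tilde\psi=Q\psi$. The extrema defining $Q\psi$ and $\tilde\psi$ are attained within distance $R$, so $\tilde\psi$ is $R$-Lipschitz. Existence follows by compactness, and uniqueness by strict concavity of $J_q$. This proves (i). Compactness and uniqueness also give the uniform convergence in (iv), and the gradients converge by semiconcavity.

The first variation at $\psi$ in the direction $\zeta\in C(M)$ gives $\int\zeta(Y)q\,d\m=\int\zeta\sigma\,d\m$. Together with $\varphi=\frac12d(\cdot,Y)^2+\psi(Y)$, this proves (ii).

Young's inequality reads
\begin{equation}\label{young}
zy-\tau(e^{z/\tau}-1)\leq\tau\Phi(y)\:,\qquad z\in\R\:,\ y\geq0\:.
\end{equation}
Since $\varphi\leq\psi$, it yields $F\leq\tau\int\Phi(q)\,d\m$, that is, $\W^2\leq2\tau\G$. Finally $|\nabla\psi(Y(x))|\leq d(x,Y(x))$ for almost every $x$, because $Y(x)$ is a minimum point. This proves (iii).
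\end{proof}

We shall use the following results of~\cite[Prop.~4.1 and Th.~4.2]{CMS}. For almost every $x$, the function $\varphi$ has a Hessian in the sense of Alexandrov, and $Y(x)$ is not in the cut locus of $x$. If $H$ is the Hessian of $\frac12d(\cdot,Y(x))^2$ at $x$, then $A=H-\nabla^2\varphi$ is positive definite and
\begin{equation}\label{MA}
q(x)=\sigma(Y(x))\,\mathcal J(x)\det A(x)\:,
\end{equation}
where $\mathcal J(x)$ is the Jacobian of $\exp_x$ at $-\nabla\varphi(x)$. Write $d=d(x,Y(x))$ and $\eta(d)=\sqrt k\,d\coth(\sqrt k\,d)$, with $\eta=1$ if $k=0$. Since $\sec\geq-k$, the comparison theorems give
\begin{equation}\label{comparison}
H\leq\eta(d)\,\Id\:,\qquad\eta(d)\leq1+\tfrac13kd^2\:,\qquad\log\mathcal J\leq\tfrac16nkd^2\:.
\end{equation}
The upper bound on the Hessian of $\frac12d(\cdot,y)^2$ holds on all of $M$ in the barrier sense.

\subsection{Evolution of the transport functional}
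Let $h_t$ be a solution with $a\leq h_0\leq b$. Then $a\leq q_t\leq b$, and all the objects of Lemma~\ref{jko} become functions of $t$. Define
\[
\mathcal C(t)=\int\langle\nabla\varphi_t,v\rangle h_t\,d\mu\:.
\]

\begin{Lemma}\label{evolution}
Assume $kR^2\leq2$. For $0<t_1<t_2$,
\[
\mathcal C(t_2)-\mathcal C(t_1)\leq\int_{t_1}^{t_2}\mathcal B\,dt\:,\qquad\mathcal B=-\G+C\D_p+Ck\W^2+\gamma\int\langle\nabla\varphi,Lv\rangle h\,d\mu\:.
\]
For the classical equation with $k=0$ one can take $C=2$.
\end{Lemma}
\begin{proof}
\emph{Step 1: reduction.} By Lemma~\ref{jko}(iv) and dominated convergence, $\mathcal C$ and $\mathcal B$ are continuous. Since $F$ is a maximum,
\[
\int\varphi_t(q_{t+s}-q_t)\,d\m\leq F(t+s)-F(t)\leq\int\varphi_{t+s}(q_{t+s}-q_t)\,d\m\:.
\]
The identity $\frac d{dt}\int u\,q_t\,d\m=\int\langle\nabla u,v\rangle h_t\,d\mu$ extends to Lipschitz $u$. Hence $F'=\mathcal C$. It suffices to prove, for every $t>0$, that
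\begin{equation}\label{peano}
\Pi:=\limsup_{s\downarrow0}\frac2{s^2}\big(F(t+s)-F(t)-s\,\mathcal C(t)\big)\leq\mathcal B(t)\:.
\end{equation}
Indeed, the continuous function $\mathcal C-\int\mathcal B$ then has non-positive lower right Dini derivative at every point, and so it is non-increasing.

Fix $t$ and omit it from the notation. Let $\chi(|p|)$ be a smooth cut-off with $0\leq\chi\leq1$, equal to $1$ near the origin. Split $h=h^1+h^2$, where $h^1=\chi h\in C_c^\infty(TM)$. Let $q^i_s$ be the spatial density of $S_sh^i$, and $q^i=q^i_0$.

\emph{Step 2: bounded momenta.} The vector field $w_\chi=\int vh^1d\nu/q^1$ is smooth. For small $s$, the map $x\mapsto\exp_x(sw_\chi(x))$ is a diffeomorphism; let $\tilde q_s\m$ be the image of $q^1\m$. Both $\tilde q_s$ and $q_s^1$ have Taylor expansions to second order in $s$, with smooth coefficients and uniform remainder $O(s^3)$. For $q^1_s$ this follows from $h^1\in C_c^\infty$ and the contractivity of $S_s$ in $L^\infty$. Testing against smooth $u$ and using~\eqref{moments}, we find that the first order terms agree. Thus $q^1_s=\tilde q_s+\frac{s^2}2r+O(s^3)$, where
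\begin{equation}\label{defr}
\int u\,r\,d\m=\int\big[\nabla^2u(v-w_\chi,v-w_\chi)+\gamma\langle\nabla u,Lv\rangle\big]h^1d\mu\:.
\end{equation}
For all $z\in M$ we have
\begin{equation}\label{competitor}
\varphi_{t+s}(z)\leq\tfrac12d(z,Y(x))^2+\psi_{t+s}(Y(x))\:.
\end{equation}
Take $z=\exp_x(sw_\chi(x))$ and use the Hessian comparison. Since $\varphi_{t+s}\to\varphi$ uniformly, we obtain
\begin{align}
\int\varphi_{t+s}q^1_s\,d\m\leq&\int\big[\tfrac12d^2+\psi_{t+s}(Y)+s\langle\nabla\varphi,v\rangle\big]h^1d\mu\nonumber\\
&+\frac{s^2}2\int\big[\eta(d)|w_\chi|^2q^1+\varphi\,r\big]d\m+o(s^2)\:.\label{part1}
\end{align}

\emph{Step 3: large momenta.} Mollify $\frac12d(\cdot,y)^2$ in a finite atlas. The approximations have bounded gradient and Hessian bounded above, uniformly in $y$. Their gradients converge at each point of differentiability. By~\eqref{moments} and It\^o's formula, at such a point $x$,
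\[
\mathbb E_{x,p}\tfrac12d(X_s,y)^2\leq\tfrac12d(x,y)^2+s\langle\nabla_x\tfrac12d(x,y)^2,v\rangle+\int_0^s(s-s')P_{s'}\varpi(x,p)\,ds'\:.
\]
Here $\varpi=C_M(|v|^2+\gamma|Lv|)\in L^1(\mu)$, and the constant $C_M$ may depend on $M$. Take $y=Y(x)$, use~\eqref{competitor} with $z=X_s$, and integrate against $h^2\mu$. Since $\int\varpi\,S_{s'}h^2d\mu\to\int\varpi h^2d\mu$ as $s'\to0$, we get
\begin{equation}\label{part2}
\int\varphi_{t+s}q^2_s\,d\m\leq\int\big[\tfrac12d^2+\psi_{t+s}(Y)+s\langle\nabla\varphi,v\rangle+\tfrac{s^2}2\varpi\big]h^2d\mu+o(s^2)\:.
\end{equation}

\emph{Step 4: conclusion.} Add~\eqref{part1} and~\eqref{part2}, and subtract $\tau\int(e^{\psi_{t+s}/\tau}-1)d\m$. The left side becomes $F(t+s)$. By Lemma~\ref{jko}(ii) and~\eqref{young},
\[
\int\big[\tfrac12d^2+\psi_{t+s}(Y)\big]q\,d\m-\tau\int(e^{\psi_{t+s}/\tau}-1)\,d\m\leq F(t)\:.
\]
Therefore $\Pi\leq\int[\eta(d)|w_\chi|^2q^1+\varphi\,r]\,d\m+\int\varpi h^2d\mu$.

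The distributional Hessian of the semiconcave function $\varphi$ is a measure with non-positive singular part. Hence~\eqref{defr} holds for $u=\varphi$ with $\leq$ in place of $=$ and with the Alexandrov Hessian $H-A\leq\eta(d)\Id-A$. It follows that
\[
\Pi\leq\int\big[\eta(d)|v|^2-A(v-w_\chi,v-w_\chi)+\gamma\langle\nabla\varphi,Lv\rangle\big]h^1d\mu+\int\varpi h^2d\mu\:.
\]
Let $\chi\uparrow1$, using Fatou's lemma for the term containing $A$. If $\Sigma(x)$ is the covariance of $v$ under $(h/q)\nu$, we obtain
\[
\Pi\leq\int\Big[\eta(d)\int|v|^2\frac hq\,d\nu-\tr(A\Sigma)\Big]q\,d\m+\gamma\int\langle\nabla\varphi,Lv\rangle h\,d\mu\:.
\]
By Lemma~\ref{fibre}, \eqref{MA}, \eqref{comparison} and $kd^2\leq2$, the bracket is at most
\[
C\mathsf e+Ckd^2-\log q+\log\sigma(Y)\:.
\]
The densities $q$ and $\sigma$ have the same mass, so $\int(\log q-\log\sigma(Y))\,q\,d\m=\G$. This proves~\eqref{peano}.
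\end{proof}

\subsection{The estimate at small scales}
\begin{Proposition}\label{integral}
Let $a\leq h_0\leq b$. If $kR^2\leq2$ and $k\tau\leq c$, then
\[
\int_0^\infty\G\,dt\leq C\Big(\frac1\gamma+\gamma\tau\Big)\D[h_0]\:,\qquad\int_0^\infty\D_p\,dt\leq\frac{\D[h_0]}{2\alpha\gamma}\:.
\]
For the classical equation with $k=0$ one can take $C=4$.
\end{Proposition}
\begin{proof}
The second bound follows from $\D_p\leq\I/2\alpha$ and Lemma~\ref{cauchy}. For the first we use $\W^2\leq2\tau\G$ three times. By~\eqref{ibp}, the last term of $\mathcal B$ is at most
\[
\gamma\W\sqrt{\beta\I}\leq\tfrac14\G+2\beta\gamma^2\tau\I\:.
\]
If $k\tau$ is small enough, then $Ck\W^2\leq\frac14\G$. Finally, Lemma~\ref{fibre} and $\G\leq\D_x$ give
\[
|\mathcal C|\leq\W\sqrt{2\beta\D_p/\alpha}\leq\sqrt{\beta\tau/\alpha}\;\D[h_0]\:.
\]
Insert these bounds in Lemma~\ref{evolution}, and use $\gamma\int\I\,dt\leq\D[h_0]$ and $2\sqrt\tau\leq\gamma^{-1}+\gamma\tau$. In the classical case with $k=0$ the result is $\frac34\int\G\,dt\leq(2\gamma^{-1}+3\gamma\tau)\D[h_0]$.
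\end{proof}

Dividing distances by $\delta$ replaces $(t,\gamma,k)$ by $(t/\delta,\gamma\delta,k\delta^2)$. In the proof of Theorem~\ref{maintheo} we may therefore assume that $\delta=1$, and also that $k\geq1$. The Ricci bound has three classical consequences~\cite{LY1,LY2}. The spectral gap of the Laplacian $\Delta$ on $M$ is at least $c$, and for $0<\rho,s\leq1$
\begin{equation}\label{ricci}
\m(B(x,\rho))\geq c\rho^n\:,\qquad\|e^{s\Delta}q\|_2^2\leq Cs^{-n/2}\|q\|_1^2\:.
\end{equation}

The next lemma shows that a density of height $e^\Lambda$ loses most of its entropy in a time independent of $k$, provided $\Lambda$ is large compared with $\log k$. Throughout, $\eps=1/500$.

\begin{Lemma}\label{high}
Let $\Lambda\geq C$, $u\geq0$, $1+u\leq e^\Lambda$ and $m=\int u\,d\mu\leq1$. For $t\geq C(\gamma+\gamma^{-1})$,
\[
\D[1+S_tu]\leq m\,(2\eps\Lambda+\ell)\:,\qquad\ell=C\log(2+k)\:.
\]
\end{Lemma}
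\begin{proof}
Apply Proposition~\ref{integral} to $h_0=1+u$, with
\[
a=1\:,\qquad b=e^\Lambda\:,\qquad\tau=\frac1{k\Lambda}\:.
\]
Then $kR^2=2$, and $k\tau=1/\Lambda$ is small. By Lemma~\ref{jko}(i), $\log\sigma$ is Lipschitz with constant $R/\tau=\sqrt{2k}\,\Lambda$. Thus $\sigma\geq e^{-\eps\Lambda}\max\sigma$ on a ball of radius $\eps/\sqrt{2k}$. Since $\int\sigma\,d\m=1+m\leq2$, the volume bound~\eqref{ricci} gives $\log\max\sigma\leq\eps\Lambda+\ell$.

For $y\geq1$ we have $\Phi(y)\leq(y-1)\log y$. Therefore
\[
\int\Phi(\sigma)\,d\m\leq m(\eps\Lambda+\ell)\:,\qquad\D[h_0]\leq m\Lambda\:.
\]
Now average $\D=\D_p+\G+\int\Phi(\sigma)\,d\m$ over $[0,t]$. Since $\D$ is non-increasing,
\[
\D[h_t]\leq\frac Ct\Big(\frac1\gamma+\gamma\Big)m\Lambda+m(\eps\Lambda+\ell)\:.\qedhere
\]
\end{proof}

\subsection{The estimate at large scales}
The sectional curvature does not enter this part of the proof.

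\begin{Lemma}\label{ltwo}
Let $h_0$ be bounded with $\int h_0\,d\mu=0$. Then $\|h_t\|_2^2\leq\frac14\|h_0\|_2^2$ for $t\geq C(\gamma+\gamma^{-1})$. Moreover, for every integer $N\geq1$ and $t\geq C(\gamma+N\gamma^{-1})$,
\[
\|h_t\|_2^2\leq4^{-N}\|h_0\|_2^2+\eps\|h_0\|_1^2\:.
\]
\end{Lemma}
\begin{proof}
Let $\kappa\geq\kappa_0=\max(K,1)$. Set $\phi=(\kappa-\Delta)^{-1}q$ and $\mathcal E=\int\Gamma(h)\,d\mu$, and define
\[
j=\int vh\,d\nu\:,\qquad\Theta=\int(v\otimes v-\Id)h\,d\nu\:,\qquad z=\int h\,Lv\,d\nu\:.
\]
Assumption~\ref{lsi} implies the Poincar\'e inequality $\|h-q\|_2^2\leq\mathcal E/\alpha$. With~\eqref{herbst} and~\eqref{ibp}, this gives $\|j\|_2^2+\|\Theta\|_2^2+\|z\|_2^2\leq C\mathcal E$. By Bochner's formula,
\[
G:=(-\Delta\phi,q)=\|\Delta\phi\|_2^2+\kappa\|\nabla\phi\|_2^2\geq\|\nabla^2\phi\|_2^2\:.
\]
By~\eqref{moments}, $q$ belongs to $C_t(L^2)\cap C^1_t(H^{-1})\cap C^2_t(H^{-2})$. So we may differentiate $(\nabla\phi,j)=(\phi,\partial_tq)$, and we find
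\begin{align*}
\frac d{dt}(\nabla\phi,j)&=\big((\kappa-\Delta)^{-1}\mathrm{div}j,\mathrm{div}j\big)-G+(\nabla^2\phi,\Theta)+\gamma(\nabla\phi,z)\\
&\leq-\frac G2+C\Big(1+\frac{\gamma^2}\kappa\Big)\mathcal E\:.
\end{align*}
Since $|(\nabla\phi,j)|\leq C\kappa^{-1/2}\|h_0\|_2^2$, Lemma~\ref{cauchy} yields
\begin{equation}\label{intG}
\int_0^\infty(G+\mathcal E)\,dt\leq C\Big(\frac1\gamma+\frac\gamma\kappa\Big)\|h_0\|_2^2\:.
\end{equation}

In the spectral representation of $-\Delta$, the form $G$ has multiplier $\lambda/(\lambda+\kappa)$. For $\kappa=\kappa_0$ the spectral gap gives $\|q\|_2^2\leq CG$. The first claim follows from~\eqref{intG}, because $\|h\|_2^2=\|q\|_2^2+\|h-q\|_2^2$ is non-increasing.

For general $\kappa$, splitting the spectrum at $\kappa$ and using~\eqref{ricci} gives
\[
\|q\|_2^2\leq2G+e^2\|e^{\Delta/\kappa}q\|_2^2\leq2G+C\kappa^{n/2}\|h_0\|_1^2\:.
\]
Hence, after a time $C(\gamma^{-1}+\gamma/\kappa)$,
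\[
\|h_t\|_2^2\leq\tfrac14\|h_0\|_2^2+C\kappa^{n/2}\|h_0\|_1^2\:.
\]
Apply this successively with $\kappa=2^{2i/n}\kappa_0$ for $i=N-1,\dots,0$. The $L^1$ norm does not increase, and the total time is at most $C(N\gamma^{-1}+\gamma)$. The result is
\[
\|h_t\|_2^2\leq4^{-N}\|h_0\|_2^2+C\sum_i4^{-i}2^i\|h_0\|_1^2\:.
\]
A bounded number of applications of the first claim reduces the last constant to $\eps$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Upper bound in Theorem~\ref{maintheo}]
Let $h_0$ be a bounded probability density and $\D_0=\D[h_0]$. Choose $J\geq2$ so that Lemma~\ref{high} applies with $\Lambda=2^j$, and $\ell+j\leq\eps2^j$, for all $j\geq J$. This is possible with $2^J\leq C\log(2+k)$. Write
\[
h_0-1=u_*+\sum_{j\geq J}u_j\:,\qquad u_j=(h_0-1)\mathbf 1_{\{2^{j-1}<\log h_0\leq2^j\}}\:.
\]
Let $m_j=\int u_j\,d\mu$ and $\bar m=\sum m_j\leq1$. Since $\Phi(y)\geq(y-1)(\log y-1)$ for $y\geq1$,
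\begin{equation}\label{levels}
\sum_{j\geq J}2^jm_j\leq4\D_0\:,\qquad\bar m^2\leq\bar m\leq4\eps\D_0\:.
\end{equation}

The function $\Psi(y)=\Phi(1+|y|)$ is even and convex. From $\Psi''(y)=(1+|y|)^{-1}$ one checks that
\[
\Psi(y)\leq\tfrac12y^2\:,\qquad\Psi(3y)\leq9\Psi(y)\:,\qquad\Phi(1+y)\leq4\Psi(y)\quad(y\geq-1)\:.
\]
Put $u=u_*+\bar m$, which has mean zero. Then $h_t-1=S_tu-\bar m+\sum S_tu_j$, and so
\begin{equation}\label{three}
\D[h_t]\leq12\Big[\tfrac12\|S_tu\|_2^2+\tfrac12\bar m^2+\int\Psi\Big(\sum_jS_tu_j\Big)d\mu\Big]\:.
\end{equation}

We have $\Phi''\geq e^{-2^J}$ on the range of $1+u_*$, whence $\|u\|_2^2\leq\|u_*\|_2^2\leq2e^{2^J}\D_0$. By the Csisz\'ar-Kullback inequality, $\|u\|_1^2\leq4\|h_0-1\|_1^2\leq8\D_0$. Lemma~\ref{ltwo} with $N=2^J+5$ therefore gives
\[
\|S_tu\|_2^2\leq10\eps\D_0\qquad\text{for }t\geq C\big(\gamma+\gamma^{-1}\log(2+k)\big)\:.
\]

For the last term in~\eqref{three}, note that $\vartheta\Psi(y/\vartheta)\leq\Psi(y)+y\log(1/\vartheta)$ for $y\geq0$ and $0<\vartheta\leq1$, as is seen by differentiating in $y$. By convexity with weights $\vartheta=2^{-j}$, then Lemma~\ref{high} and~\eqref{levels},
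\[
\int\Psi\Big(\sum_jS_tu_j\Big)d\mu\leq\sum_j\big(\D[1+S_tu_j]+jm_j\big)\leq3\eps\sum_j2^jm_j\leq12\eps\D_0\:.
\]
Altogether $\D[h_t]\leq228\,\eps\D_0\leq\frac12\D_0$. Applying this twice proves the upper bound.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{maintheo}]
Take $h_0=1+sf(|p|)$, where $f\neq0$ is smooth, constant at infinity and of mean zero. Then $h_t=1+se^{\gamma tL}f$. As $s\to0$, the ratio $\D[h_t]/\D[h_0]$ tends to
\[
\frac{\|e^{\gamma tL}f\|_2^2}{\|f\|_2^2}\geq\exp\Big(-\frac{2\gamma t\int\Gamma(f)\,d\nu}{\|f\|_2^2}\Big)\:.
\]
Thus $t_*\geq c/\gamma$. In the classical case, approximating $|p|^2-n$ gives $t_*\geq1/(4\gamma)$.

Next let $h_0=q_0(x)$ be a probability density, bounded and bounded away from zero. The curve $q_t\m$ solves the continuity equation with velocity $w=\int vh\,d\nu/q$. By Lemma~\ref{fibre}, its speed in the Wasserstein distance $W_2$ is at most
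\[
\Big(\int|w|^2q\,d\m\Big)^{1/2}\leq\frac{\sqrt{\beta\I}}{\alpha}\:.
\]
By the Cauchy-Schwarz inequality and Lemma~\ref{cauchy}, its length over $[it_*,(i+1)t_*]$ is at most $\alpha^{-1}(\beta t_*e^{-i}\D[h_0]/\gamma)^{1/2}$. Summing over $i\geq0$,
\begin{equation}\label{talagrand}
W_2(q_0\m,\m)^2\leq\frac{9\beta\,t_*}{\alpha^2\gamma}\int\Phi(q_0)\,d\m\:.
\end{equation}
By approximation this holds for all probability densities $q_0$. One of two points at distance $\delta$, say $x_0$, satisfies $\int d(x_0,\cdot)\,d\m\geq\delta/2$. Let $q_0\m$ be uniform on $B(x_0,\delta/4)$. Then $W_2\geq\delta/4$, while $\int\Phi(q_0)\,d\m\leq C$ by~\eqref{ricci}. Hence $t_*\geq c\gamma\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonneg}]
Let $h_0$ be a probability density with $a\leq h_0\leq b$. Use Proposition~\ref{integral} with $k=0$ and $\tau=1/\alpha_M$. By Lemma~\ref{jko}(iii),
\[
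\int\Phi(\sigma)\,d\m\leq\frac1{2\alpha_M\tau^2}\int|\nabla\psi|^2\sigma\,d\m\leq\G\:.
\]
Thus $\D\leq\D_p+2\G$, and $t\,\D[h_t]\leq9(\gamma^{-1}+\gamma/\alpha_M)\D[h_0]$. Since $9e<25$, the upper bound follows.

For the lower bound we use the HWI inequality for $\Ric\geq0$~\cite{OV,CMS}:
\[
\int\Phi(q)\,d\m\leq W_2(q\m,\m)\Big(\int\frac{|\nabla q|^2}q\,d\m\Big)^{1/2}\:.
\]
With~\eqref{talagrand} it gives $\alpha_M\geq\gamma/(18t_*)$. We also showed that $t_*\geq1/(4\gamma)$. Hence $22\,t_*\geq\gamma/\alpha_M+1/\gamma$.
\end{proof}

\section{Optimality of the logarithm}\label{examples}
In this section we prove Theorem~\ref{sharp}. Both examples are metrics on $S^{l+1}\times S^2$ of the form
\[
dr^2+f_1(r)^2ds^2_l+f_2(r)^2ds_2^2\:,\qquad0\leq r\leq\pi\:.
\]
Here $f_1$ and $f_2>0$ are smooth functions of $\sin r$, respectively odd and even, with $f_1'(0)=1$. Set
\[
k_i=-\frac{f_i''}{f_i}\:,\qquad k_{ii}=\frac{1-f_i'^2}{f_i^2}\:,\qquad k_{12}=-\frac{f_1'f_2'}{f_1f_2}\:.
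\]
These are the eigenvalues of the curvature operator, with $k_{11}$ absent if $l=1$; see~\cite{Pet}. The eigenvalues of the Ricci tensor are
\begin{equation}\label{ricciwarp}
lk_1+2k_2\:,\qquad k_1+(l-1)k_{11}+2k_{12}\:,\qquad k_2+k_{22}+lk_{12}\:.
\end{equation}
Let $p'$ be the component of $p$ tangent to the last factor $S^2$. The angular momentum $f_2(r)|p'|$ is conserved by the geodesic flow.

\subsection{Traps at every scale}
The following metrics are a four-dimensional variant of those of Pan and Wei~\cite{PW,Pan}, who used such warping functions to construct singular Ricci limit spaces. The function $f_1$ is taken from~\cite{Pan}. Let $l=1$, $\lambda\geq1$ and
\[
B=1+\lambda^2\sin^2r\:,\qquad f_1=B^{-1/4}\sin r\:,\qquad f_2=\lambda^{-1}B^{-1/40}\:.
\]
Direct calculation gives $k_{12}\geq0$ and
\begin{align*}
&k_1=\frac{B+1}{2B}+\frac{\lambda^2(B+5)\cos^2r}{4B^2}\geq\frac12+\frac{\lambda^2\cos^2r}{4B}\:,\\
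&k_2\geq-\frac1{20}-\frac{41}{400}\,\frac{\lambda^2\cos^2r}{B}\:,\qquad k_{22}\geq\Big(1-\frac1{1600}\Big)\lambda^2\:.
\end{align*}
By~\eqref{ricciwarp}, $\Ric\geq2/5$ and $\sec\geq-\lambda^2$. The diameter is at least $\pi$, and it is bounded by Myers' theorem.

The density of $r$ under $\m$ is proportional to $(\lambda^{-2}+\sin^2r)^{-3/10}\sin r$, which lies between $\frac12\sin r$ and $1$. Define
\[
Z=(\lambda^{-2}+\sin^2r)^{-1/40}|p'|\:,\qquad u=\tfrac12\log(1+Z^2)\:.
\]
Since $Z\leq(\sin r)^{-1/20}|p'|$, we have $\int e^ud\mu\leq C$, uniformly in $\lambda$.

The function $Z$ is a constant multiple of the angular momentum, so $Tu=0$. As a function of $p'\in\R^2$, $u$ is subharmonic, and $p\cdot\nabla_pu\leq1$. Thus $(T+\gamma L)u\geq-\gamma$. It\^o's formula and the entropy inequality~\eqref{DV}, applied to $\mu$, give
\[
\D[h_t]\geq\int u\,h_t\,d\mu-C\geq\int u\,h_0\,d\mu-\gamma t-C\:.
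\]
Let $h_0$ be the normalized indicator of $\{r\leq1/\lambda,\ |p'|\geq1\}$. This set has measure at least $c\lambda^{-2}$, and on it $u\geq\frac1{20}\log\lambda-1$. Therefore $\D[h_0]\leq2\log\lambda+C$, while
\[
\D[h_t]\geq\frac{\log\lambda}{40}-C\qquad\text{at }t=\frac{\log\lambda}{40\gamma}\:.
\]
For large $\lambda$ the ratio $\D[h_t]/\D[h_0]$ exceeds $1/100$. By~\eqref{decay}, $t_*\geq c\,\gamma^{-1}\log\lambda$.

For $n>4$, take the product with a fixed flat torus. This does not decrease $t_*$, since one may use data independent of the new variables. When $k\delta^2$ is large, choose $\lambda=c\sqrt k\,\delta$ and rescale the metric to have diameter $\delta$. When $k\delta^2$ is bounded, use a round sphere. Together with the lower bound of Theorem~\ref{maintheo}, this proves part (i).

\subsection{A single trap without collapse}
Here the delay has a different cause: a fast particle keeps its direction until friction has slowed it down. Let $0<\rho<1$, $y=\rho^{-1}\sin r$ and $\omega=(\rho^2+\sin^2r)^{-1}\geq\frac12$. Set
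\[
f_1=\frac\rho2(y+\arctan y)\:,\qquad f_2=\vartheta\rho\,U(y)\:,\qquad U(y)=\sqrt{1+y^2}+2e^{-y^2}\:.
\]
We have $1\leq U/\sqrt{1+y^2}\leq3$, $|U'|\leq Cy/\sqrt{1+y^2}$ and $|U''|\leq C(1+y^2)^{-3/2}$. It follows that, with an absolute constant $C$,
\begin{align*}
&k_1\geq\frac12+\frac{\omega\cos^2r}{1+y^2}\:,\qquad|k_2|\leq C\min(k_1,\omega)\:,\qquad|k_{12}|\leq C\omega\:,\\
&k_{11}\geq\frac\omega2\:,\qquad k_{22}\geq\frac{1-C\vartheta^2}{9\vartheta^2}\,\omega\quad\text{if }C\vartheta^2\leq1\:.
\end{align*}
Fix $l$ large and then $\vartheta$ small, independently of $\rho$. By~\eqref{ricciwarp}, $\Ric\geq1$ and $\sec\geq-C\rho^{-2}$. Since $f_1\geq\frac12\sin r$ and $f_2\geq\vartheta\sin r$, the volume is bounded below.

The function $z=U(y)^2|p'|^2/|p|^2$ satisfies $Tz=0$. As $U(0)^2=9$ and $U(1)^2<5$, we have $z<5$ wherever $y=1$. Let $V=\sqrt{\log(1/\rho)}$, and let $h_0$ be the normalized indicator of
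\[
\big\{r<\pi/2,\ y\leq y_0,\ V\leq|p|\leq2V,\ |p'|^2\geq0.95\,|p|^2\big\}\:.
\]
The constant $y_0\in(0,1)$ is chosen so that $z\geq8$ on this set. Then $\D[h_0]\leq C\log(1/\rho)$. Put $t=(4\gamma)^{-1}\log V$ and let $\rho\to0$.

In a parallel frame, $p_s$ is an Ornstein-Uhlenbeck process. By Doob's inequality, $|p_s-e^{-\gamma s}p_0|\leq\sqrt V$ on $[0,t]$ with probability tending to one. On that event $|p_s|\geq V^{3/4}-\sqrt V\geq\sqrt V$.

Stop the process when $y=1$ or $|p|=\sqrt V$. The function $z$ is homogeneous of degree zero in $p$, so before the stopping time $|Lz|+|\nabla_pz|^2\leq C/V$. The drift and the quadratic variation of $z$ up to time $t$ are then $O(V^{-1}\log V)$. Hence, with probability tending to one, $z$ stays above $5$ and the particle does not reach $y=1$.

At time $t$, at least half of the mass thus lies in $\{y\leq1\}$, a set of measure at most $C\rho$. By~\eqref{DV}, $\D[h_t]\geq\frac12\log(1/\rho)-C\geq c\,\D[h_0]$. Now~\eqref{decay} gives $t_*\geq c\,\gamma^{-1}\log\log(1/\rho)$, which proves part (ii).\qed

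\appendix
\section{Appendix: Cauchy's problem}
We indicate the proof of Lemma~\ref{cauchy}, which follows~\cite[Ch.~5]{HelN} and~\cite[App.~A]{Cal}. Let $\mathcal L$ be either of the operators $\gamma L\pm T$. Since $\nabla v$ is invertible, the vertical fields and their brackets with $T$ span the tangent space of $TM$. By H\"ormander's theorem, $\mathcal L$ and $\partial_t-\mathcal L$ are hypoelliptic. Since $D^{-1}$ is complete and isotropic, there are smooth compactly supported cut-offs $\zeta_i(|p|)\uparrow1$ with $\Gamma(\zeta_i)\to0$ uniformly. They satisfy $T\zeta_i=0$.

Suppose that $f\in L^2(\mu)$ solves $(\lambda-\mathcal L)f=0$ for some $\lambda>0$. Then $f$ is smooth, and multiplication by $\zeta_i^2f$ gives
\[
\lambda\int\zeta_i^2f^2d\mu+\gamma\int\Gamma(\zeta_if)\,d\mu=\gamma\int f^2\,\Gamma(\zeta_i)\,d\mu\to0\:.
\]
Thus $f=0$. By the Lumer-Phillips theorem, the closures of the two operators on $C_c^\infty(TM)$ generate mutually adjoint contraction semigroups on $L^2(\mu)$.

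The resolvent of the minimal diffusion generated by $\mathcal L$ maps a smooth bounded $g$ to a bounded solution of $(\lambda-\mathcal L)f=g$. By the uniqueness just proved, it agrees with the $L^2$ resolvent, and the choice $g=1$ shows that there is no explosion. Both semigroups are therefore Markov and preserve $\mu$, which gives the statements in $L^1$ and $L^\infty$.

The two dissipation inequalities follow on multiplying~\eqref{maineq} by $\zeta_i^2h$ or $\zeta_i^2\log h$ and letting $i\to\infty$. The same cut-offs justify~\eqref{ibp}.

\end{document}
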